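# How far flow roots must be from the real axis, and a conjecture of Kung and Royle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Dong proved that a bridgeless graph that is not the dual of a planar chordal graph has a non-real flow root. We show that the flow roots of such a graph satisfy $\sum(\operatorname{Im}z)^2\ge 3/2$, which is best possible, and that this sum grows at least linearly with the number of roots outside $\{1,2,3\}$. Moreover, some root has $|\operatorname{Im}z|>0.62$. These bounds extend to all binary matroids with no $F_7$- or $M(K_5)$-minor. Kung and Royle conjectured that a binary matroid with no $M(K_5)$-minor and only integral characteristic roots is supersolvable. We prove this, assuming only that the roots are real, when one further ten-element minor is excluded. In particular, the conjecture holds for regular matroids.

## 1. Introduction

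Let $F(G,\lambda)$ be the flow polynomial of a graph $G$, and let $\chi_M(\lambda)$ be the characteristic polynomial of a matroid $M$. Thus $F(G,\lambda)=\chi_{M^*(G)}(\lambda)$. Graphs may have parallel edges, and a graph is chordal if its simplification is. Roots are counted with multiplicity.

### Known results

Dong and Koh [8] proved that planar graphs with only integral chromatic roots are chordal. Kung and Royle [10] proved that a bridgeless graph has only integral flow roots if and only if it is the dual of a planar chordal graph. For 3-connected cubic graphs they needed only real roots. Dong [7] reached the same conclusion for all real-rooted flow polynomials with no root in $(1,2)$. The strongest previous result that we know of is the following.

**Theorem (Zhang and Dong [16]).** *If a connected bridgeless graph has only real flow roots, then it is the dual of a planar chordal graph, and its flow roots lie in $\{1,2,3\}$.*

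Kung and Royle [10, §6] also conjectured that *a binary matroid with no $M(K_5)$-minor and only integral characteristic roots is supersolvable*. Their theorem is the cographic case. For regular matroids, Liang and Wang [11] derive supersolvability from freeness, a stronger hypothesis than integrality of the roots.

### New results

For a nonzero polynomial, write
$$D=\sum_{\text{roots }z}(\operatorname{Im}z)^2,\qquad N=\text{the number of roots outside }\{1,2,3\}.$$
The Zhang–Dong theorem says that $D>0$ for the graphs in the next theorem.

**Theorem 1.** *Let $G$ be a bridgeless graph that is not the dual of a planar chordal graph. Then $F(G,\lambda)$ has the following properties.*

* **(a)** $D\ge\dfrac{7N+16}{20}\ge\dfrac32$.
* **(b)** *Some root has $|\operatorname{Im}z|>0.62$.*
* **(c)** *If $G$ is cubic, some root has $|\operatorname{Im}z|\ge1$.*

Both inequalities in (a) are equalities for four parallel edges and for the wheel with four spokes. Their flow polynomials are
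$$(\lambda-1)(\lambda^2-3\lambda+3)\quad\text{and}\quad(\lambda-1)(\lambda-2)(\lambda^2-5\lambda+7).$$
Replacing a vertex of degree three by a triangle multiplies $F$ by $\lambda-3$, so equality holds for infinitely many 3-connected graphs. Part (c) is also sharp, since $K_{3,3}$ has flow roots $1,2,3\pm i$.

Parts (a) and (b) hold beyond cographic matroids.

**Theorem 2.** *Let $M$ be a loopless binary matroid with no $F_7$- or $M(K_5)$-minor. Then either $M$ is supersolvable and all roots of $\chi_M$ lie in $\{1,2,3\}$, or $\chi_M$ satisfies (a) and (b) of Theorem 1.*

For the last theorem, consider the four unit vectors of $\mathbb F_2^4$ together with the seven nonzero vectors of even weight. Deleting the vector of weight four gives $M(K_5)$. Deleting a vector of weight two instead gives the triangular Möbius matroid $\Delta_4$ (see [12]). Contracting a unit vector in the support of the deleted vector shows that $\Delta_4$ has an $F_7$-minor.

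**Theorem 3.** *Let $M$ be a loopless binary matroid that satisfies one of the following:*

* **(i)** *$M$ has no $M(K_5)$-minor and no $\Delta_4$-minor;*
* **(ii)** *$M$ has no restriction isomorphic to $M(K_4)$.*

*If all roots of $\chi_M$ are real, then $M$ is supersolvable and all the roots lie in $\{1,2,3,4\}$.*

Supersolvable matroids have only integral characteristic roots [15]. So in these classes, real-rootedness, integrality of the roots and supersolvability are equivalent. Case (i) contains the Zhang–Dong theorem. It also proves the Kung–Royle conjecture for matroids with no $\Delta_4$-minor, which include all regular matroids.

A graphic matroid is supersolvable exactly when the graph is chordal (see [15] and [10, §6]). Hence the planar case in [16] extends as follows.

**Corollary 4.** *Let $H$ be a loopless non-chordal graph. If $H$ has no $K_5$-minor, then its chromatic roots satisfy $\sum(\operatorname{Im}z)^2\ge3/2$, and one of them has $|\operatorname{Im}z|>0.62$. If $H$ has no $K_4$-subgraph, then it has a non-real chromatic root.*

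**Methods.** Triangle counts were used to detect non-real roots by Brown [1] and by Kung and Royle [10]. Zhang and Dong [16] used the fact that a nonzero integer value of the polynomial has modulus at least one. We apply that fact through auxiliary functions, in the manner of Smyth [14]. The structural ingredients are Proposition 8, on linear dependencies among triangles, and Proposition 11, an exponential lower bound for Crapo's beta invariant.

## 2. Preliminaries

We follow Oxley [13] for matroid terminology. Simplifying a loopless matroid changes neither its characteristic polynomial nor its lattice of flats. We therefore treat $M$ as a finite nonempty set of nonzero vectors over $\mathbb F_2$.

We write $\langle A\rangle$ for the span of $A$ and $r(A)$ for its dimension. For a subspace $W$, let $W^\times=W\setminus\{0\}$. A *triangle* is a three-element circuit and a *plane* is a flat of rank three. A plane is *rich* if it has six or seven points, that is, if it is $M(K_4)$ or $F_7$.

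We use the following standard facts; see [4] for those with no other reference.

**(F1)** The polynomial $\chi_M$ is monic and integral of degree $r(M)$. It vanishes at $1$ and has no root in $(-\infty,1)$. The value $\chi_M(2)$ counts the linear functionals on $\langle M\rangle$ that vanish nowhere on $M$. So $\chi_M(2)=0$ if $M$ has a triangle.

**(F2)** (Crapo [5].) The integer $\beta(M)=(-1)^{r(M)-1}\chi_M'(1)$ is nonnegative, and it is positive exactly when $M$ is connected. If $e$ is neither a loop nor a coloop, then $\beta(M)=\beta(M\backslash e)+\beta(M/e)$. For connected $M$, the root $1$ is simple and $\beta(M)=\prod_{z\ne1}(z-1)$.

**(F3)** (Brylawski [2].) A connected matroid with $\beta=1$ is series-parallel, so it has no $M(K_4)$-minor.

**(F4)** (Brylawski [3].) Suppose that $M=M_1\cup M_2$, that $W=\langle M_1\rangle\cap\langle M_2\rangle$ has dimension at most two, and that $W^\times\subseteq M_1\cap M_2$. Then
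$$\chi_M=\chi_{M_1}\chi_{M_2}/\chi_{W^\times},$$
where $\chi_{W^\times}$ is $1$, $\lambda-1$ or $(\lambda-1)(\lambda-2)$. Consequently, $\beta(M)=\beta(M_1)\beta(M_2)$ if $W\ne0$.

**(F5)** (Kung [9].) A simple binary matroid of rank $r\ge2$ with no $F_7$- or $M(K_5)$-minor has at most $3r-3$ elements.

We also use an elementary observation. Let $A$ be a finite set of integers, and let $\Omega$ be the multiset of roots of $\chi_M$ outside $A$. Then $\prod_{z\in\Omega}(\lambda-z)$ is an integer polynomial that does not vanish on $A$. Hence, for each $a\in A$,
$$\sum_{z\in\Omega}\ln|z-a|\ge0\qquad\text{and}\qquad\sum_{z\in\Omega}|z-a|^2\ge|\Omega|. \tag{1}$$
The second inequality follows from the first by the AM–GM inequality.

### Prime pieces

In the situation of (F4), we say that $M$ is *glued* from $M_1$ and $M_2$ along $W$. Both $M_i$ are then flats of $M$. Every triangle lies in some $M_i$, because two of its points do. Every rich plane also lies in some $M_i$, because two lines of $F_7$ cover at most five points.

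A gluing is a *split* if $r(M_1),r(M_2)<r(M)$. We call $M$ *prime* if it has no split. Prime matroids are connected.

Splitting repeatedly produces a list of *prime pieces* of $M$, and we fix one such decomposition. The pieces are restrictions of $M$. By (F4), the multiset of roots of $\chi_M$ outside $\{1,2\}$ is the union of the corresponding multisets for the pieces.

The *basic* matroids are a point, a triangle, $M(K_4)$ and $F_7$. Their roots are $\{1\}$, $\{1,2\}$, $\{1,2,3\}$ and $\{1,2,4\}$, respectively. A non-basic prime matroid has rank at least three.

**Lemma 5.** *If all prime pieces of $M$ are basic, then $M$ is supersolvable.*

*Proof.* Call a maximal chain of flats $\emptyset=X_0\subset\dots\subset X_r=M$ *good* if $x+y\in X_{i-1}$ for all distinct $x,y\in X_i\setminus X_{i-1}$. In such a chain, $X_{i-1}$ is a modular hyperplane of $X_i$. Modularity is transitive [3], so a matroid with a good chain is supersolvable.

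We show by induction on the decomposition that there is a good chain through any prescribed $T\subseteq M$ that is empty, a point or a triangle. This is clear for basic matroids.

Suppose $M$ splits into $M_1,M_2$ along $W$, with $T\subseteq M_1$. Take a good chain of $M_1$ through $T$ and a good chain $(Y_j)$ of $M_2$ through $W^\times$. Continue the first chain by the flats $M_1\cup Y_j$ for $j>\dim W$. The resulting chain is good. ∎

### Power sums of the roots

**Lemma 6.** *Suppose $M$ has $m$ elements and $t$ triangles. Let $c$, $k$ and $f$ count its planes isomorphic to $U_{3,4}$, $M(K_4)$ and $F_7$, respectively. Summing over the roots of $\chi_M$,*
$$\sum z=m,\qquad \sum z^2=m+2t,\qquad \sum\binom z3=k+4f-\frac c2 .$$

*Proof.* The $j$th elementary symmetric function $e_j$ of the roots is the sum of $|\mu(\emptyset,X)|$ over the flats $X$ of rank $j$. Thus $e_1=m$ and $e_2=\binom m2-t$, which give the first two formulas.

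For a plane, let $I$ count its independent triples. Let $J$ count its pairs consisting of a triangle and a point outside that triangle. The possibilities are as follows.

| plane | 3 points | triangle and point | $U_{3,4}$ | 5 points | $M(K_4)$ | $F_7$ |
|---|---|---|---|---|---|---|
| $\lvert\mu\rvert$ | 1 | 2 | 3 | 4 | 6 | 8 |
| $I$ | 1 | 3 | 4 | 8 | 16 | 28 |
| $J$ | 0 | 1 | 0 | 4 | 12 | 28 |
| $\lvert\mu\rvert-I+J$ | 0 | 0 | −1 | 0 | 2 | 8 |

Over all planes, $\sum I=\binom m3-t$ and $\sum J=t(m-3)$. Hence
$$e_3=\binom m3-t(m-2)-c+2k+8f.$$
Newton's identity gives
$$\sum z^3=e_1^3-3e_1e_2+3e_3=m+6t-3c+6k+24f.$$
The third formula follows from $6\binom z3=z^3-3z^2+2z$. ∎

## 3. Branches of a flat

Let $X$ be a proper flat of $M$. A *branch* of $X$ is the ground set $Y\subseteq M\setminus X$ of a connected component of $M/X$. Its *attachment* is the subspace
$$W_Y=\langle Y\rangle\cap\langle X\rangle.$$
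Since $Y$ is a separator of $M/X$, we also have $W_Y=\langle Y\rangle\cap\langle M\setminus Y\rangle$.

**Lemma 7.** *Let $Y$ be a branch of $X$.*

* **(a)** *If $\dim W_Y\le2$, $\dim W_Y<r(X)$ and $W_Y^\times\subseteq X$, then $M$ splits.*
* **(b)** *If $1\le d\le\min(3,\dim W_Y)$, then $M$ has a minor isomorphic to*
$$X\cup\{y,\ y+w_1,\dots,y+w_d\},$$
*where $y\notin\langle X\rangle$ and $w_1,\dots,w_d\in W_Y$ are linearly independent.*

*Proof.* (a) The matroid $M$ is glued from $Y\cup W_Y^\times$ and $M\setminus Y$. Let $s\ge1$ be the rank of $Y$ in $M/X$. The first part has rank $s+\dim W_Y<s+r(X)\le r(M)$, and the second has rank $r(M)-s$.

(b) For a binary matroid $L$, not necessarily simple, let $Z(L)$ be its cycle space. We first prove a claim.

*Claim.* Let $L$ be a connected binary matroid of positive rank. Let $\sigma:Z(L)\to\mathbb F_2^d$ be a linear surjection, where $1\le d\le3$. Then there are an independent set $C$, pairwise parallel non-loops $y_0,\dots,y_d$ of $L/C$, and cycles $Z_i$ with
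$$\{y_0,y_i\}\subseteq Z_i\subseteq C\cup\{y_0,y_i\}\qquad(1\le i\le d),$$
such that $\sigma(Z_1),\dots,\sigma(Z_d)$ are linearly independent.

We use induction on $|L|$. If $L$ has rank one, fix any $y_0$. The pairs $\{y_0,y\}$ span $Z(L)$, so we can take $C=\emptyset$. Now assume $r(L)\ge2$.

Suppose some $L/e$ is connected. The map $Z\mapsto Z\setminus\{e\}$ is an isomorphism from $Z(L)$ to $Z(L/e)$. We apply induction to $L/e$ and add $e$ to $C$.

So assume that no $L/e$ is connected. By Tutte's lemma [13, Theorem 4.3.1], every $L\backslash e$ is then connected. If some cycle in $\ker\sigma$ contains an element $e$, then $\sigma$ remains surjective on $Z(L\backslash e)$, and induction applies.

In the remaining case $\sigma$ is injective, so the dual $L^*$ has rank $d\le3$ and at least $d+2$ elements. Being connected and binary, $L^*$ has a spanning circuit. This is clear for $d\le2$. For $d=3$, its simplification is either $U_{3,4}$ or $F_7$ with at most two points deleted, and so contains $U_{3,4}$. Choose $e$ outside this circuit. Then $L^*\backslash e$ is loopless and has a spanning circuit, so it is connected. Thus $L/e$ is connected, a contradiction. This proves the claim.

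Apply the claim to $L=(M/X)|Y$. Its cycles are the subsets of $Y$ whose sum lies in $\langle X\rangle$, and summation maps $Z(L)$ onto $W_Y$. Let $\sigma$ be summation followed by any linear surjection $W_Y\to\mathbb F_2^d$.

Let $w_i$ be the sum of the vectors in $Z_i$. The $w_i$ are independent, and $y_i\equiv y_0+w_i\pmod{\langle C\rangle}$. Also $C\cup\{y_0\}$ is independent in $M/X$. So $y_0\notin\langle X\rangle$ and $\langle C\rangle\cap\langle X\cup\{y_0\}\rangle=0$. Contracting $C$ and restricting to $X\cup\{y_0,\dots,y_d\}$ gives the required minor. ∎

## 4. Proofs of Theorems 1 and 2

### Triangles in a prime matroid

**Proposition 8.** *Let $M$ be prime and non-basic, with no $F_7$- or $M(K_5)$-minor. Suppose $M$ has rank $r$, $m$ elements and $t$ triangles. Then one of the following holds:*

* **(I)** $t\le m-r-1$;
* **(II)** $t=m-r$ *and* $m\ge2r$;
* **(III)** $m=3r-3$, $t=2r-2$ *and* $r\ge4$.

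*Proof.* We have $r\ge3$. Regard the triangles as vectors in $Z(M)$, which has dimension $m-r$.

*Suppose the triangles are linearly independent.* If (I) fails, they form a basis of $Z(M)$. Since $M$ is connected, they then cover $M$ and can be ordered $T_1,\dots,T_t$ so that each after the first meets an earlier one. Hence $m\le2t+1=2(m-r)+1$, that is, $m\ge2r-1$.

If $m=2r-1$, then $t=r-1$ and each triangle after the first adds exactly two points. The set $M'=T_1\cup\dots\cup T_{t-1}$ has rank at most $t=r-1$. So $\langle M'\rangle\cap\langle T_t\rangle$ is spanned by the common point of $M'$ and $T_t$. This gives a split, a contradiction. Thus (II) holds.

*Suppose the triangles are linearly dependent.* Let $\mathcal Z$ be any minimal dependent set of triangles. Let $X$ be its union, and put $s=r(X)\ge3$. Each element of $X$ lies in a positive even number of members of $\mathcal Z$. Also, $\mathcal Z$ spans a subspace of $Z(X)$ of dimension $|\mathcal Z|-1$. Therefore
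$$2|X|\le3|\mathcal Z|\le3(|X|-s+1),$$
so $|X|\ge3s-3$. Applying (F5) to the closure of $X$, we find that $X$ is a flat, $|X|=3s-3$ and $|\mathcal Z|=2s-2$.

Suppose $X\ne M$, and let $Y$ be a branch of $X$. If $\dim W_Y\ge3$, Lemma 7(b) gives a simple minor of rank $s+1$ with $3s+1$ elements, contrary to (F5). So $d=\dim W_Y\le2$.

Let $w\in W_Y^\times$. In the minor given by Lemma 7(b), $w$ is the sum of two of the vectors $y,y+w_1,\dots,y+w_d$. Contracting one of these two shows that $M$ has a minor isomorphic to $X\cup\{w\}$. By (F5), $w\in X$. Thus $W_Y^\times\subseteq X$, and $M$ splits by Lemma 7(a), a contradiction.

Hence $X=M$ and $m=3r-3$, and every minimal dependent set of triangles has exactly $2r-2$ members. In particular, $\mathcal Z$ spans $Z(M)$, which has dimension $2r-3$.

A triangle outside $\mathcal Z$ would be the sum of a subset of $\mathcal Z$, and also the sum of the complementary subset. The smaller subset would give a dependent set of at most $r<2r-2$ triangles, which is impossible. So $t=2r-2$. Finally, $r=3$ would give $M\cong M(K_4)$, so (III) holds. ∎

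### Two inequalities in the complex plane

**Lemma 9.** *Let $z\in\mathbb C\setminus\{1,2\}$, $\eta=\operatorname{Im}z$ and $u=(z-1)(z-2)$.*

* **(a)** $5\eta^2+2\operatorname{Re}u\ge\frac74+3\ln|u|$.
* **(b)** *If $|\eta|\le0.62$, then $\operatorname{Re}u\ge\sqrt2\,\ln|u|$.*

*Proof.* Put $R=\operatorname{Re}u$, and note that $u+\frac14=(z-\frac32)^2$.

(a) We have $2\eta^2=|u+\frac14|-R-\frac14$. On a circle $|u|=\rho$, the quantity
$$|u+\tfrac14|=\sqrt{\rho^2+R/2+1/16}$$
is concave in $R\in[-\rho,\rho]$. So the left side of (a) is concave in $R$ there, and it suffices to treat real $u$.

* If $u>0$, then $\eta=0$ and $2u-3\ln u\ge3-3\ln\frac32>1.78$.
* If $-\frac14\le u<0$, then $\eta=0$ and $2u-3\ln|u|\ge-\frac12+3\ln4>\frac74$.
* If $u=-\rho<-\frac14$, then $\eta^2=\rho-\frac14$ and $5\eta^2+2u-3\ln\rho=3(\rho-\ln\rho)-\frac54\ge\frac74$.

(b) Put $h=0.62^2=0.3844$. We have $R+\eta^2+\frac14=(\operatorname{Re}z-\frac32)^2\ge0$. Hence $R\ge-0.6344$, and
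$$|u|^2=R^2+4\eta^2\left(R+\eta^2+\tfrac14\right)\le R^2+4h\left(R+h+\tfrac14\right)\le R^2+1.5376R+0.9755.$$
It suffices to show that
$$g(R)=e^{\sqrt2R}-R^2-1.5376R-0.9755$$
is positive for $R\ge-0.6344$.

For $R\le0$ we have $g''(R)=2e^{\sqrt2R}-2\le0$. Also $g(0)=0.0245$ and $g(-0.6344)>e^{-0.9}-0.403>0$. By concavity, $g>0$ on $[-0.6344,0]$.

For $R\ge0$, the Taylor series gives
$$g(R)\ge0.0245-0.1234R+\tfrac{\sqrt2}{3}R^3.$$
The right side is least at $R_0=(0.1234/\sqrt2)^{1/2}<0.296$. Its value there is $0.0245-\frac23(0.1234)R_0>0.0001$. ∎

### Proof of Theorem 2

If all prime pieces of $M$ are basic, then $M$ is supersolvable by Lemma 5. No piece is $F_7$, so all roots lie in $\{1,2,3\}$.

Both $D$ and $N$ are additive over the pieces, and the basic pieces contribute nothing to either. It therefore suffices to prove (a) and (b) when $M$ is prime and non-basic. The second inequality in (a) follows from the first, because $D>0$ forces a pair of non-real roots and so $N\ge2$.

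We treat the three cases of Proposition 8. Let $\Omega$ be the multiset of roots outside $\{1,2\}$, so that $|\Omega|\ge N$.

**Case (I).** Put $u(z)=(z-1)(z-2)$. By Lemma 6 and (1),
$$\sum_{z\in\Omega}u(z)=2(t-m+r)\le-2,\qquad\sum_{z\in\Omega}\ln|u(z)|\ge0 .$$
Summing Lemma 9(a) over $\Omega$ gives $5D-4\ge\frac74|\Omega|\ge\frac74N$, which proves (a). If every root had $|\operatorname{Im}z|\le0.62$, then summing Lemma 9(b) would give $-2\ge0$. This proves (b).

**Case (II).** By Lemma 6, the sum of $(z-2)^2$ over all roots is
$$2t-3m+4r=2r-m\le0.$$
The root $1$ contributes $1$, so $\sum_{z\in\Omega}(z-2)^2\le-1$. The identity $2(\operatorname{Im}v)^2=|v|^2-\operatorname{Re}(v^2)$, with $v=z-2$, and (1) now give
$$2D\ge|\Omega|+1.$$
So some root has $(\operatorname{Im}z)^2>\frac12$, which proves (b). Also $N\ge2$, and hence $D\ge(N+1)/2\ge(7N+16)/20$.

**Case (III).** By Lemma 6, the sum of $(z-3)^2$ over all roots is
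$$2t-5m+9r=11-2r.$$
By (F1), both $1$ and $2$ are roots. So $N\le r-2$, and the sum of $(z-3)^2$ over the $N$ roots outside $\{1,2,3\}$ is at most $6-2r$. Arguing as in Case (II), with $v=z-3$, we obtain
$$2D\ge N+2r-6. \tag{2}$$
Since $r\ge4$, this gives $D\ge N/2+1$, which proves (a). Moreover $2r-6\ge r-2\ge N$, so (2) gives $D\ge N>0$. Thus some root has $|\operatorname{Im}z|\ge1$. ∎

### Proof of Theorem 1

The matroid $M^*(G)$ is loopless and binary. It has no $F_7$- or $M(K_5)$-minor, since neither is cographic. By the theorem of Kung and Royle, its characteristic roots are not all integers. So (a) and (b) follow from Theorem 2.

For (c), recall that $F$ is multiplicative over components. Up to factors $\lambda-1$ and $\lambda-2$, it is also multiplicative over edge-cuts of size two or three, where the two factors come from contracting either side of the cut [6, 7]. After vertices of degree two are suppressed, these operations take bridgeless cubic graphs to bridgeless cubic graphs.

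By (b), we may therefore assume that $G$ is cubic and 3-edge-connected, that each 3-edge-cut consists of the edges at one vertex, and that $G$ has a non-real flow root. Then $G$ is neither a triple edge nor $K_4$, so it has $n\ge6$ vertices. The simple matroid $M^*(G)$ has
$$r=n/2+1\ge4,\qquad m=3r-3,\qquad t=n=2r-2.$$
The calculation in Case (III) used only these values, and it gives a root with $|\operatorname{Im}z|\ge1$. ∎

## 5. Proof of Theorem 3

When $F_7$-minors are allowed, Proposition 8 no longer applies. We compare the third power sum of the roots with $\beta$ instead.

Let $\mathcal B$ be the class of simple binary matroids with no $M(K_5)$- or $\Delta_4$-minor. Let $q(M)$ be the number of rich planes of $M$.

**Lemma 10.** *If $X$ is a rich plane of $M\in\mathcal B$, then $\dim W_Y\le2$ for every branch $Y$ of $X$. In particular, the only prime member of $\mathcal B$ with an $F_7$-restriction is $F_7$.*

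*Proof.* If $\dim W_Y=3$, Lemma 7(b) gives a minor
$$X\cup\{y,\ y+w_1,\ y+w_2,\ y+w_3\}.$$
The last four vectors form a basis in which $\langle X\rangle$ is the subspace of even-weight vectors. The set $X$ omits at most one nonzero vector of this subspace. So the minor contains $M(K_5)$ or $\Delta_4$, a contradiction. The second assertion follows from Lemma 7(a). ∎

**Proposition 11.** *If $M\in\mathcal B$ is connected, then $\beta(M)\ge2^{q(M)}$. The inequality is strict if $M$ is prime, $q(M)\ge1$ and $M\not\cong M(K_4)$.*

*Proof.* We use induction on the rank. By (F2), we may assume $q=q(M)\ge1$.

Suppose $M$ splits into $M_1,M_2$ along $W$. Then $W\ne0$, so $\beta(M)=\beta(M_1)\beta(M_2)$ and both parts are connected. Since $q\le q(M_1)+q(M_2)$, the bound follows by induction.

So let $M$ be prime. As $\beta(M(K_4))=2$ and $\beta(F_7)=3$, we may assume $r(M)\ge4$. Choose a rich plane $X$. By Lemma 10 it has six points, so $\langle X\rangle^\times=X\cup\{p\}$ for some $p\notin M$.

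Let $Y_1,\dots,Y_s$ be the branches of $X$, with attachments $W_1,\dots,W_s$. Each $W_i$ has dimension at most two by Lemma 10, and it contains $p$ by Lemma 7(a). Put $M_i=Y_i\cup W_i^\times$, so that $r(M_i)<r(M)$.

*Each $M_i$ lies in $\mathcal B$.* Choose $b\in X\setminus W_i$. Then $b+p\in X$ and $b\notin\langle M_i\rangle$. In $M/b$, the element $b+p$ represents $p$. So $M/b$ has a restriction isomorphic to $M_i$.

*Each $M_i$ is connected, and so is $M_i\backslash p$ when $\dim W_i=2$.* In either matroid, the elements lying in $W_i$ span $W_i$. Contracting them gives the connected matroid $(M/X)|Y_i$. Hence $Y_i$ lies in a single component. Since $Y_i$ is spanning, that component is the whole matroid.

The matroid $M^+=M\cup\{p\}$ is obtained from the Fano plane $X\cup\{p\}$ by gluing on $M_1,\dots,M_s$ in turn, along $W_1,\dots,W_s$. By (F4),
$$\beta(M^+)=3B,\qquad\text{where } B=\prod_{i=1}^s\beta(M_i).$$
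The $q-1$ rich planes of $M$ other than $X$ have distinct closures in $M^+$, and each closure is a rich plane of some $M_i$. By induction, $B\ge2^{q-1}$.

We claim that $\beta(M^+/p)<B$. If some $W_i$ equals $\langle p\rangle$, then $Y_i$ is a proper separator of $M^+/p$, so $\beta(M^+/p)=0$. Otherwise every $W_i$ has dimension two. The simplification of $M^+/p$ is then obtained from a triangle by gluing on the simplifications of the $M_i/p$ along points. Since each $M_i\backslash p$ is connected,
$$\beta(M^+/p)=\prod_i\beta(M_i/p)=\prod_i\bigl(\beta(M_i)-\beta(M_i\backslash p)\bigr)<B.$$
This proves the claim. Finally,
$$\beta(M)=\beta(M^+)-\beta(M^+/p)>2B\ge2^q.\qquad∎$$

Real-rootedness forces an inequality in the opposite direction.

**Lemma 12.** *If $M$ is connected and all roots of $\chi_M$ are real, then*
$$N+\log_2\beta(M)\le\sum_z\binom z3 .$$

*Proof.* For real $z>1$, put
$$\varphi(z)=\binom z3-\log_2(z-1),\qquad v(z)=(z-2)(z-3).$$
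Then $\varphi(2)=\varphi(3)=0$, and
$$\varphi''(z)=(z-1)+\frac1{(z-1)^2\ln2}.$$
By the AM–GM inequality, $\varphi''\ge3(4\ln2)^{-1/3}>2$ on $(1,\infty)$. On $[2,3]$ we have $\varphi''<3$, because $\varphi''$ is convex and is less than $3$ at both endpoints.

The error formula for linear interpolation gives $\varphi(z)=\frac12\varphi''(\xi)\,v(z)$ for some $\xi$ in the convex hull of $\{2,3,z\}$. If $z\notin[2,3]$, then $v>0$ and $\varphi\ge v\ge1+\ln v$. If $2<z<3$, then $-\frac14\le v<0$ and
$$\varphi\ge-\tfrac38>1-\ln4\ge1+\ln|v|.$$
So $\varphi(z)\ge1+\ln|v(z)|$ for all $z>1$ other than $2$ and $3$.

By (F1) and (F2), the root $1$ is simple and all other roots exceed $1$. Summing over those other roots and applying (1) with $A=\{1,2,3\}$, we obtain
$$\sum_z\binom z3-\log_2\beta(M)=\sum_{z\ne1}\varphi(z)\ge N.\qquad∎$$

*Proof of Theorem 3.* The hypotheses, including real-rootedness, pass to the prime pieces. By Lemma 5 and the list of roots of the basic matroids, it suffices to show that every piece is basic. Suppose, then, that $M$ is prime and non-basic, of rank $r\ge3$.

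The matroid $M$ has no $F_7$-restriction. This follows from Lemma 10 in case (i), and it is immediate in case (ii). Lemmas 6 and 12 give
$$N+\log_2\beta(M)\le q(M). \tag{3}$$
In case (ii), $q(M)=0$. In case (i), $q(M)\ge1$ would give $\log_2\beta(M)>q(M)$ by Proposition 11, contrary to (3). So $q(M)=0$ in both cases, and (3) yields $N=0$ and $\beta(M)=1$.

Since $\beta(M)=\prod_{z\ne1}(z-1)$, it follows that $\chi_M=(\lambda-1)(\lambda-2)^{r-1}$. By Lemma 6, $M$ has $\sum\binom z2=r-1>0$ triangles.

Let $T$ be a triangle and $Y$ a branch of $T$. As $M$ is prime, Lemma 7(a) shows that $\dim W_Y=2$. Lemma 7(b) then gives a minor
$$T\cup\{y,\ y+w_1,\ y+w_2\}\cong M(K_4).$$
This contradicts (F3). ∎

## 6. What remains open

We do not claim that the constant $0.62$ is optimal. The examples after Theorem 1 show that the best constant is at most $\sqrt3/2\approx0.866$.

The best asymptotic coefficient of $N$ in Theorem 1(a) lies between $7/20$ and $1/2$. For the upper bound, take $2j\ge4$ parallel edges. The flow roots are $1$ and the numbers $1-\omega$ with $\omega^{2j-1}=1$ and $\omega\ne1$, so $D=(N+1)/2$.

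The Kung–Royle conjecture is not settled here in full. By Theorem 3, any counterexample has both a $\Delta_4$-minor and an $M(K_4)$-restriction.
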